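# Node-Private Training on Hypergraphs with Logarithmic Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multi-attribution model, each of at most $N$ training examples is owned by up to $r$ users. Node differential privacy requires hiding the deletion of a user together with all of that user's examples. Ganesh, McKenna, McMahan, Smith, and Wu gave training algorithms with a weaker guarantee that treats the ownership hypergraph as public, and asked whether node privacy is possible with similar accuracy and efficiency. Recent work answers this for graphs ($r=2$) and leaves hypergraphs open. We give a black-box reduction from node privacy to example-level privacy for every $r$, with no assumption on degrees. It samples from a nearly optimal bounded-contribution weighting, computed in $O(r^3\log N)$ passes over the data. Compared with a public hypergraph, the privacy noise grows by a factor $O(\log(N)\log(1/\delta)/\varepsilon)$, independent of $r$, and there is an additional dimension-free sampling error. The analysis shows that Poisson sampling hides any change in the sampling rates that is small in Hellinger distance. For each fixed $r$ we also give a one-pass algorithm with no sampling error and overhead polynomial in $\log(N/\delta)/\varepsilon$.

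## 1 Introduction

Training examples such as group messages, photographs, and co-authored documents often concern several people at once. Such a dataset is a hypergraph whose vertices are users and whose hyperedges are examples. We study learning from it under *node* differential privacy, which protects both the contents and the existence of all examples owned by one user. We write $r$ for the largest number of owners of an example and $N$ for a public bound on the number of examples.

The usual first step is *contribution bounding*: keep a large set of examples in which every user appears at most $k$ times, and then add noise proportional to $k$. Ganesh et al. [15] analyze this pipeline under *fixed-graph* privacy, where the hypergraph is public and the selection is therefore free. Under node privacy it is not free, because deleting one user can change which examples are selected throughout the dataset. They ask whether it is "possible to get node-DP algorithms with similar accuracy and efficiency" [15, Section 2]. Bobocea and Smith [6] and Aden-Ali, Sealfon, Smith, Steinke, and Ullman [1] obtain node-private gradient descent for examples owned by pairs of users. The former explicitly leave the hypergraph version of the question open.

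We resolve the hypergraph version up to polylogarithmic factors for constant $\varepsilon$, in the following two senses.

- **Arbitrary $r$.** We compute weights that give each user total weight at most $k$ and retain a $1-\eta$ fraction of the largest possible total. We then sample each example at $\gamma$ times its weight, where
$$\gamma=\Theta\!\left(\frac{\eta\,\varepsilon^2}{k\log(N)\log(1/\delta)}\right)\qquad(\varepsilon\le1,\ \delta\le 1/2).$$
*Any* algorithm that is $(1,e^{-\varepsilon}\delta)$-private for single examples becomes $(\varepsilon,\delta)$-node-private when run on this sample. For gradient sums, the noise is within a factor $O(\log(N)\log(1/\delta)/\varepsilon)$ of the fixed-graph noise for constant $\eta$. Sampling adds an error that does not depend on the dimension.

- **Fixed $r$.** We give a noisy greedy selection that does not subsample. With high probability, it discards an example only if one of its owners already has $k$ selected examples. It can precede any node-private algorithm for bounded-degree inputs, at the cost of raising the degree bound by a factor polynomial in $\log(N/\delta)/\varepsilon$. We show that for selections of this kind the exponent must grow with $r$.

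### 1.1 Relation to Past Work

Node privacy for graph statistics was developed through degree projections and Lipschitz extensions by Blocki et al. [5], Kasiviswanathan et al. [20], and Raskhodnikova and Smith [24]. Jain, Smith, and Wagaman [19] give a black-box transformation for graph streams, whose accuracy guarantee assumes that the input obeys a degree bound. For records with more than two owners, there are mechanisms for counts and for batches of aggregate queries based on solving linear or convex programs [14, 11]. The cost of solving such programs during training is one reason that [15] adopts the fixed-graph model.

The closest results are [1] and [6]. In particular, Aden-Ali et al. give a randomized graph projection that composes with any node-private algorithm for bounded-degree graphs, and apply their tools to vector sums and noisy gradient descent. Our second algorithm provides this kind of interface for hypergraphs. We claim no improvement over either paper when $r=2$.

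Several of our ingredients are known.

- Regularized linear programs are used to obtain stable matchings and degree statistics in [21, 22, 24], with an entropy regularizer in [21].
- Exponential weights driven by prices are standard for packing problems, as in [2]. Comparing two runs of a gradient method step by step is the approach of [16].
- Amplification by sampling is well understood for fixed rates [3], while Bun et al. [7] show that data-dependent sampling can make privacy worse.
- Our second algorithm uses tree counters [12, 9] and the billboard argument of Hsu et al. [17], which has also been applied to edge-private $b$-matchings [10]. Imola et al. [18] use tree noise, for quantiles, to hide the shifts that one deletion causes in a selection stage, so that the next stage sees only a bounded change. We use it for the same purpose.

**Our Approach.** A direct solution would bound the $\ell_1$ change of the weights when a user is deleted. We instead bound their change in triangular discrimination, which is squared Hellinger distance up to a constant. Convexity gives a bound of $O(k\log N)$ on this quantity for every hypergraph. We then show that this weaker bound suffices. Sampling hides the weights that change by a small ratio, however many there are. The weights that change by a large ratio have small total change, so the example-level algorithm hides those.

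**Limitations.** The first algorithm loses a factor $1/\varepsilon$ for small $\varepsilon$, and it uses only a sample of the data. For gradient sums with $\varepsilon\le1$, the sampling error is dominated by the noise whenever the dimension is at least the number of users. It can dominate in lower dimension, especially for large $k$. The second algorithm avoids this error, but its exponent is $2^r-2$. We have not optimized constants, we assume exact real arithmetic, and we report no experiments.

| Method | Hypergraph | Guaranteed fraction of optimal weight | Noise overhead | Sampling error |
|---|---|---|---|---|
| Greedy [15] | public | $1/r$ | $1$ | none |
| Theorems 4.2 and 5.1 | private | $1-\eta$ | $O\big(\frac{\log(N)\log(1/\delta)}{\eta\varepsilon}\big)$ | dimension-free |
| Theorem 6.1, fixed $r$ | private | $1/r$ | $\mathrm{poly}\big(\frac{\log(N/\delta)}{\varepsilon}\big)$ | none |

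*Table 1: Guarantees for sums of bounded vectors with $\varepsilon\le 1$. Noise overhead is relative to the fixed-graph Gaussian mechanism with contribution bound $k$.*

## 2 Background

A dataset $D$ is a finite set of examples. Example $i$ consists of some content and a set $U_i$ of owners, with $1\le|U_i|\le r$. Different examples may have the same owners. We assume $|D|\le N$, where $r$ and $N\ge2$ are public. For a user $u$, let $D-u=\{i\in D:u\notin U_i\}$. A dataset is *$k$-bounded* if no user owns more than $k$ of its examples. Throughout, $k\geq 1$ is an integer.

For $w\in[0,1]^D$, write $|w|=\sum_i w_i$, and let $\ell_v(w)=\sum_{i:v\in U_i}w_i$ be the *load* of user $v$. Our benchmark is
$$\mathrm{OPT}_k(D)=\max\{|w|:\ w\in[0,1]^D,\ \ell_v(w)\le k\text{ for all }v\}.$$
This is at least the size of every $k$-bounded subset of $D$. Vectors indexed by $D-u$ are extended to $D$ by zeros.

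For nonnegative vectors, the *triangular discrimination* is
$$\Delta(x,y)=\sum_i\frac{(x_i-y_i)^2}{x_i+y_i},$$
with $0/0=0$. It is symmetric and jointly convex, and $\Delta(\gamma x,\gamma y)=\gamma\Delta(x,y)$.

**Differential Privacy.** We write $Y\approx_{\varepsilon,\delta}Y'$ if $\Pr[Y\in S]\le e^\varepsilon\Pr[Y'\in S]+\delta$ for every event $S$, and the same holds with $Y$ and $Y'$ exchanged.

**Definition 2.1.** An algorithm $\mathcal A$ is *$(\varepsilon,\delta)$-node-private* if $\mathcal A(D)\approx_{\varepsilon,\delta}\mathcal A(D-u)$ for every dataset $D$ and user $u$. An algorithm $\mathcal M$ on finite multisets of examples is *$(\varepsilon,\delta)$-example-private* if $\mathcal M(X)\approx_{\varepsilon,\delta}\mathcal M(X')$ whenever $X'$ is $X$ with one copy of one example added.

The first notion is Definition 2.2 of [15]. The second is the usual guarantee of private stochastic gradient descent. For $\lambda\in\mathbb R_{\ge0}^D$, we let $\mathsf{Poi}(\lambda)$ be the random multiset containing $X_i$ copies of example $i$, where the $X_i$ are independent Poisson variables with means $\lambda_i$.

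## 3 Proposed Algorithm: $\mathsf{WeighAndSample}$

We first explain where stability comes from and then specify the algorithm.

### 3.1 Technical Overview

Consider greedy selection with $k=1$ on the following dataset. The examples are the nodes of a complete binary tree, and each tree edge is a user who owns its two endpoints. One further user $u$ owns the root. If examples are processed from the top down, greedy keeps the even levels. After $u$ is deleted it keeps the odd levels. With three owners per example, a change can therefore double at each step and reach the whole dataset in $\log_2 N$ steps.

We do not try to stop such changes from spreading. Instead, suppose that we maximize
$$\sum_i\big(\beta w_i+w_i\ln(e/w_i)\big)$$
subject to the load constraints. For large $\beta$, the maximizer has nearly optimal total weight. The examples of one user contribute only $O(k(\beta+\log N))$ to the objective. Hence the maximizer for $D-u$ is within this amount of optimal for $D$. The curvature of the entropy term then bounds $\Delta$ between the two maximizers by the same order. The parameter $r$ plays no role in this argument.

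Using this argument directly would require solving the program to additive error about $k\log N$, which is a very small relative error on a large dataset. We avoid this by running a fixed number of gradient steps on the dual and averaging the primal iterates. The average satisfies the same stability bound without having converged.

### 3.2 Implementation Details

Fix $0<\eta\le1$, $\varepsilon>0$ and $0<\delta<1$. Set
$$\Lambda=1+\ln N,\qquad \beta=\frac{3\Lambda}{\eta},\qquad B=\beta+\Lambda,\qquad s=\frac1{2r^2},\qquad T=\left\lceil\frac{2r^3B^2}{\Lambda}\right\rceil,$$
$$\delta_0=e^{-\varepsilon}\delta,\qquad L=\ln\frac1{\delta_0},\qquad \gamma=\frac{\eta\,\varepsilon^2}{120\,k\Lambda L}.$$
All of these parameters are public.

> **Algorithm 1: $\mathsf{WeighAndSample}$**
>
> **Input:** a dataset $D$ and a $(1,\delta_0)$-example-private algorithm $\mathcal M$.
>
> 1. Give every user the price $p_v^0=B$.
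> 2. For $t=0,\dots,T-1$:
>    - for every example $i$, set $P_i^t=\sum_{v\in U_i}p^t_v$ and $x_i^t=\min\{1,\exp(\beta-P_i^t)\}$;
>    - for every user $v$, set $p_v^{t+1}=\max\{0,\ p_v^t+s(\ell_v(x^t)/k-1)\}$.
> 3. Set $w(D)=\frac1T\sum_{t<T}x^t$.
> 4. Draw $X\sim\mathsf{Poi}(\gamma\,w(D))$ and return $\mathcal M(X)$.

Neither the weights nor the sample are released. Each iteration takes time $O(\sum_i|U_i|)$, and there are $T=O(r^3\log(N)/\eta^2)$ iterations. This preprocessing is performed once, regardless of the dimension of the model or the number of training steps in $\mathcal M$.

The following properties of the weights are proved in Appendix A.

**Lemma 3.1.** *For every dataset $D$, the vector $w=w(D)\in[0,1]^D$ satisfies:*

*(a) $\ell_v(w)\le k$ for every user $v$;*

*(b) $|w|\ge(1-\eta)\,\mathrm{OPT}_k(D)$;*

*(c) $w_i\ge1-\eta$ if every owner of $i$ owns at most $k/2$ examples;*

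*(d) $\Delta(w(D),w(D-u))\le 5k\Lambda/\eta$ for every user $u$.*

## 4 Privacy Analysis

**Technical Challenge.** By Cauchy–Schwarz, Lemma 3.1(d) bounds the $\ell_1$ change of the weights only by $O(\sqrt{k\Lambda\,\mathrm{OPT}_k/\eta})$. Calibrating noise to this bound would give polynomial overhead. Sampling alone does not give privacy either: the sample may contain an example of $u$, or an example whose weight changes by a very large ratio when $u$ is deleted.

**Key Idea.** We fix $\alpha\geq 1$ and split the examples according to whether their rate grows by more than a factor $1+1/\alpha$. For those that do not, the $\alpha$-th moment of the Poisson likelihood ratio gives a privacy cost of $O(\alpha\Delta)$. For those that do, the total increase in rate is $O(\alpha\Delta)$, and the privacy of $\mathcal M$ gives a cost of the same order. The split is used only in the analysis, so the algorithm need not know which user is deleted. This yields an amplification lemma for data-dependent rates, proved in Appendix B.

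**Lemma 4.1.** *Let $\mathcal M$ be $(1,\delta_0)$-example-private, where $\delta_0=e^{-\varepsilon}\delta$ and $L=\ln(1/\delta_0)$. If $\Delta(\lambda,\lambda')\le\varepsilon^2/(24L)$, then*
$$\mathcal M(\mathsf{Poi}(\lambda))\approx_{\varepsilon,\delta}\mathcal M(\mathsf{Poi}(\lambda')).$$

**Theorem 4.2.** *For every $(1,e^{-\varepsilon}\delta)$-example-private algorithm $\mathcal M$, Algorithm 1 is $(\varepsilon,\delta)$-node-private.*

*Proof.* By Lemma 3.1(d),
$$\Delta\big(\gamma w(D),\gamma w(D-u)\big)\le\frac{5\gamma k\Lambda}{\eta}=\frac{\varepsilon^2}{24L}.$$
Now apply Lemma 4.1. ∎

## 5 Utility Analysis

For nonempty $D$, let $\mu_D=w(D)/|w(D)|$. This distribution takes the place of the uniform distribution on the selected subset in [15]. As there, the guarantees refer to the data after contribution bounding. If $D$ is $k$-bounded, Lemma 3.1(b) implies that $\mu_D$ is within total variation distance $\eta$ of uniform on $D$.

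**Theorem 5.1.** *The number of examples passed to $\mathcal M$ is Poisson with mean*
$$n=\gamma|w(D)|\ \ge\ \frac{\eta(1-\eta)\,\varepsilon^2}{120\,\Lambda L}\cdot\frac{\mathrm{OPT}_k(D)}{k}.$$
*Conditioned on their number, they form an i.i.d. sample from $\mu_D$.*

*Proof.* Independent Poisson counts have a Poisson sum and are multinomial given that sum. The inequality is Lemma 3.1(b). ∎

Thus statistical guarantees for example-private learners carry over to node privacy. For the rest of this section we take $\varepsilon\le1$, $\delta\le1/2$ and constant $\eta<1$. The proofs are in Appendix C.

### 5.1 Gradient Sums and Convex Learning

**Corollary 5.2.** *Suppose that each example $i$ determines a vector $g_i\in\mathbb R^d$ with $\|g_i\|_2\le1$. There is an $(\varepsilon,\delta)$-node-private unbiased estimate $z$ of $G=\sum_iw_i(D)g_i$ with*
$$\sqrt{\mathbb E\|z-G\|_2^2}=O\!\left(\frac{k\sqrt d\,\log(N)\log^{3/2}(1/\delta)}{\varepsilon^2}+\frac{\sqrt{k\,|w(D)|\log(N)\log(1/\delta)}}{\varepsilon}\right).$$
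*The first term dominates if $d$ is at least the number of users.*

With a public hypergraph, the Gaussian mechanism on a $k$-bounded subset has error of order $k\sqrt{d\log(1/\delta)}/\varepsilon$. The first term exceeds this by $O(\log(N)\log(1/\delta)/\varepsilon)$. The total weight in our sum is at least $1-\eta$ times the size of any such subset.

**Corollary 5.3.** *Let $\delta\le1/N^2$. Suppose that each example defines a convex, $1$-Lipschitz loss on the unit ball of $\mathbb R^d$. There is a polynomial-time $(\varepsilon,\delta)$-node-private algorithm whose expected excess loss under $\mu_D$ is*
$$O\!\left(\frac1{\sqrt n}+\frac{\sqrt{d\log(1/\delta)}}{n}\right),\qquad\text{where}\quad n=\Omega\!\left(\frac{\varepsilon^2\,\mathrm{OPT}_k(D)}{k\log(N)\log(1/\delta)}\right).$$

### 5.2 Limits of Black-Box Reductions

A small sample is unavoidable for any reduction that accepts every example-private algorithm with parameter $1$.

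**Proposition 5.4.** *Let $\delta\le\varepsilon/(N+1)$. Let $f$ map each dataset to a random multiset of its examples, of size at most $N$. If $\mathcal M\circ f$ is $(\varepsilon,\delta)$-node-private for every $(1,0)$-example-private $\mathcal M$, then $\mathbb E|f(D)|\le7\varepsilon\,\mathrm{OPT}_1(D)$ for every $D$.*

With $k=1$, the sample size in Theorem 5.1 is within a factor $O(\log(N)\log(1/\delta)/\varepsilon)$ of this bound on every dataset.

## 6 Selection Without Sampling for Fixed Rank

We call a randomized selection $f(D)\subseteq D$ *$(\varepsilon,\delta)$-stable* if
$$f(D)-u\approx_{\varepsilon,\delta}f(D-u)\qquad\text{for all }D\text{ and }u.$$
Suppose that $f$ is stable and always returns a $K$-bounded set. Let $\mathcal A$ be $(\varepsilon',\delta')$-node-private on $K$-bounded datasets. Then
$$\mathcal A(f(D))\approx_{\varepsilon',\delta'}\mathcal A(f(D)-u)\approx_{\varepsilon,\delta}\mathcal A(f(D-u)).$$
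Hence $\mathcal A\circ f$ is $(\varepsilon+\varepsilon',\,e^{\varepsilon'}\delta+e^{\varepsilon}\delta')$-node-private on all datasets.

It is natural to run greedy with a noisy counter for each user. The difficulty is that $u$ may co-own all selected examples of another user $v$, in which case the noise on $v$'s counter would have to exceed its cap. We therefore also cap the number of examples shared by a pair. The pair counters in turn need caps on triples, and so on. The recursion ends at sets of size $r$. Their counters need no noise, because only members of such a set can own the examples it counts.

Let $r\ge2$, $0<\varepsilon\le1$ and $0<\delta\le1/2$. Define
$$H=\lfloor\log_2N\rfloor+1,\qquad \rho=\frac{\varepsilon^2}{16\ln(1/\delta)},\qquad b=\left\lceil H\sqrt{\frac{2^{r+3}\ln(2^{r+1}N/\delta)}{\rho}}\right\rceil,$$
$$K_j=k\,b^{\,2^r-2^j}\quad(1\le j\le r),\qquad \sigma_j^2=\frac{2^{r-2}HK_1K_{j+1}}{\rho}\quad(1\le j<r).$$
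For every set $A$ of $j$ users with $1\le j<r$, and every dyadic interval $I\subseteq[N]$, let $\zeta_{A,I}\sim\mathcal N(0,\sigma_j^2)$ be independent. Let $\xi_A(t)$ be the sum of $\zeta_{A,I}$ over the at most $H$ intervals in the dyadic decomposition of $\{1,\dots,t-1\}$.

> **Algorithm 2: $\mathsf{NoisyGreedy}$**
>
> 1. Assign the examples to distinct uniformly random slots in $[N]$, and process them in slot order. Let $c_A(t)$ count the examples kept before slot $t$ whose owner set contains $A$.
> 2. Keep the example $i$ in slot $t$ if every nonempty $A\subseteq U_i$ passes its test:
>    - if $|A|<r$, the test is $c_A(t)+\xi_A(t)<K_{|A|}/2$;
>    - if $|A|=r$, the test is $c_A(t)<k$.
> 3. Return the kept set if it is $K_1$-bounded. Otherwise return the empty set.

With noise generated on demand, this takes $O(2^r\log N)$ dictionary operations per example. The next two results are proved in Appendix D.

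**Theorem 6.1.** *Algorithm 2 is $(\varepsilon,5\delta)$-stable, and its output $S$ is always $k\,b^{2^r-2}$-bounded. With probability at least $1-\delta$, every discarded example has an owner with at least $k$ examples in $S$. On this event $|S|\ge\mathrm{OPT}_k(D)/r$, and $S=D$ if $D$ is $k$-bounded.*

The overhead of a stable selection with this guarantee cannot have an exponent independent of $r$.

**Proposition 6.2.** *Let $\varepsilon\le1$, $\delta\le\varepsilon^2/4$, $j=\lfloor\ln(1/\delta)/(4\varepsilon)\rfloor$ and $N\ge k\binom{r+j}{r}$. Suppose that an $(\varepsilon,\delta)$-stable selection always returns a $K$-bounded set, and returns each $k$-bounded input unchanged with probability at least $1-\delta$. Then*
$$\frac Kk\ \ge\ \frac1{2\,(r-1)!}\left(\frac{\ln(1/\delta)}{4\varepsilon}\right)^{r-1}.$$

Algorithm 1 does not require its sample to be stable. It allows a few examples not owned by $u$ to change visibly, and relies on $\mathcal M$ to hide them.

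## 7 Conclusion

Node-private training on hypergraphs reduces to example-private training, with noise overhead that is polylogarithmic for constant $\varepsilon$ and independent of the number of owners per example. For a fixed number of owners, the sampling error of this reduction can be removed at a larger polylogarithmic cost. It remains open whether the sampling rate can be made linear in $\varepsilon$, and whether one algorithm can have both rank-independent overhead and no sampling error.

## Appendix A: Proof of Lemma 3.1

Write $\ell_v^t=\ell_v(x^t)$ and $h_v^t=\ell_v^t/k-1$. Let $\psi(y)=y+y\ln(1/y)$, with $\psi(0)=0$. This function is concave and nonnegative on $[0,1]$. Its tangent at $1/N$ gives $\psi(y)\le y\ln N+1/N$. Therefore, for every $F\subseteq D$ and $x\in[0,1]^D$,
$$\sum_{i\in F}\psi(x_i)\le(\ln N)\sum_{i\in F}x_i+1.\tag{1}$$

### A.1 Invariants

**Claim A.1.** *For all $t$ and $v$, we have $\ell_v^t\le2rk$ and $0\le p_v^t\le B$.*

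*Proof.* Initially every weight is at most $e^{-\Lambda}<1/N$, so both bounds hold. Since $h_v^t\ge-1$, a price falls by at most $s$ in one step.

Suppose the bounds hold at time $t$. If $\ell_v^t\le rk$, then $\ell_v^{t+1}\le e^{rs}rk\le2rk$, because $rs\le1/2$. If $\ell_v^t>rk$, then $p_v$ rises by more than $(r-1)s$. In that case $P_i$ does not fall for any example $i$ of $v$, so $\ell_v^{t+1}\le\ell_v^t$.

If $p_v^t\ge B-1=\beta+\ln N$, every example of $v$ has weight at most $1/N$. Then $\ell_v^t\le1\le k$ and the price does not rise. Otherwise the price rises by at most $2rs\le1$. In both cases $p_v^{t+1}\le B$. ∎

### A.2 Feasibility and Utility

*Part (a).* Summing $p_v^{t+1}\ge p_v^t+sh_v^t$ over $t<T$ gives
$$sT\,(\ell_v(w)/k-1)\le p_v^T-B\le0.$$

*Part (b).* We may assume $D\neq\emptyset$, so that $\mathrm{OPT}:=\mathrm{OPT}_k(D)\ge1$. Let $w^*$ attain the optimum, and put $\ell_v^*=\ell_v(w^*)$.

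Since $\psi'(y)=\ln(1/y)$, the value $x_i^t$ maximizes $(\beta-P_i^t)y+\psi(y)$ over $y\in[0,1]$. Compare it with $w_i^*$ and sum over $i$. Using $\psi(w_i^*)\ge0$ and (1), we get
$$(\beta+\ln N)|x^t|+1\ \ge\ \beta\,\mathrm{OPT}+\sum_vp_v^t(\ell_v^t-\ell_v^*)\ \ge\ \beta\,\mathrm{OPT}+\sum_v\ell_v^*\,p_v^th_v^t.\tag{2}$$
The second inequality holds because $\ell_v^*\le k$ implies $\ell_v^*h_v^t=(\ell_v^*/k)\ell_v^t-\ell_v^*\le\ell_v^t-\ell_v^*$.

By Claim A.1, $(h_v^t)^2\le1+(\ell_v^t/k)^2\le1+2r\ell_v^t/k$. By part (a), the average of this over $t$ is at most $1+2r\le3r$. Summing $(p_v^{t+1})^2\le(p_v^t+sh_v^t)^2$ over $t<T$ therefore gives
$$\frac1T\sum_{t<T}p_v^th_v^t\ \ge\ -\frac{B^2}{2sT}-\frac{3rs}2\ \ge\ -\frac1r\left(\frac\Lambda2+\frac34\right).$$
Average (2) over $t$ and use $\sum_v\ell_v^*\le r\,\mathrm{OPT}$. This yields
$$\beta|w|+|w|\ln N+1\ \ge\ \left(\beta-\frac\Lambda2-\frac34\right)\mathrm{OPT}.$$
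Part (a) gives $|w|\le\mathrm{OPT}$, so $|w|\ln N+1\le\Lambda\,\mathrm{OPT}$. Hence
$$\beta|w|\ge(\beta-3\Lambda)\,\mathrm{OPT}=(1-\eta)\beta\,\mathrm{OPT}.$$

*Part (c).* A user with at most $k/2$ examples always has $h_v^t\le-1/2$. Its price is therefore zero for all $t\ge2B/s=4r^2B$. If this holds for all owners of $i$, then $x_i^t=1$ in all but at most $5r^2B$ iterations. Since $B/\Lambda\ge3/\eta$, we have $T\ge6r^3B/\eta$. Thus $w_i\ge1-\eta$.

### A.3 Stability

*Part (d).* Run the iteration on $D$ and on $D-u$, marking the second run by primes. In both runs we keep a price for every user of $D$. Prices of users without examples do not affect any weight, and Claim A.1 applies to both runs. Recall that $x_i'=0$ when $u\in U_i$.

Fix an iteration $t$, omit its superscript, and let $\Delta_t=\Delta(x,x')$. We bound the two terms that govern the change in $\|p-p'\|_2^2$.

The first term is
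$$\langle p-p',\ell-\ell'\rangle=\sum_{i\in D}(P_i-P_i')(x_i-x_i').$$
Suppose $u\notin U_i$. The quantity $\ln x_i=\min\{0,\beta-P_i\}$ is a nonincreasing, $1$-Lipschitz function of $P_i$. Hence
$$(P_i-P_i')(x_i-x_i')\ \le\ -(x_i-x_i')\ln\frac{x_i}{x_i'}\ \le\ -2\,\frac{(x_i-x_i')^2}{x_i+x_i'},$$
where the last step uses that the logarithmic mean is at most the arithmetic mean.

Now suppose $u\in U_i$. Then $x_i'=0$, $P_i'\ge0$ and $P_i\le\beta+\ln(1/x_i)$. The corresponding summand is thus at most $(\beta-1)x_i+\psi(x_i)$. By (1), these summands total at most $(B-2)\ell_u+1$. The same examples contribute exactly $\ell_u$ to $\Delta_t$. Combining the two cases,
$$\langle p-p',\ell-\ell'\rangle\le-2\Delta_t+B\ell_u+1.\tag{3}$$

For the second term, Cauchy–Schwarz and Claim A.1 give
$$\|\ell-\ell'\|_2^2\le\sum_v(\ell_v+\ell_v')\sum_{i:v\in U_i}\frac{(x_i-x_i')^2}{x_i+x_i'}\le4r^2k\,\Delta_t.\tag{4}$$

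Let $Q_t=\|p^t-p'^{\,t}\|_2^2$. Truncating coordinates at zero does not increase distances. Using (3), (4) and $s=1/(2r^2)$,
$$Q_{t+1}\le Q_t+\frac{2s}k\langle p-p',\ell-\ell'\rangle+\frac{s^2}{k^2}\|\ell-\ell'\|_2^2\le Q_t+\frac{2s}k\left(-\Delta_t+B\ell_u^t+1\right).$$
Sum over $t<T$, and use $Q_0=0$ and $Q_T\ge0$. By joint convexity of $\Delta$ and part (a),
$$\Delta(w(D),w(D-u))\le\frac1T\sum_{t<T}\Delta_t\le B\,\ell_u(w(D))+1\le Bk+1\le\frac{5k\Lambda}\eta.\qquad∎$$

## Appendix B: Proof of Lemma 4.1

By symmetry it suffices to prove one direction. Fix an event $S$, and define
$$f(X)=\Pr[\mathcal M(X)\in S],\qquad F(\lambda)=\mathbb E_{X\sim\mathsf{Poi}(\lambda)}f(X).$$
Let $\alpha=2L/\varepsilon$. Since $L\ge\varepsilon$, we have $\alpha\ge2$.

Call example $i$ *large* if $\lambda_i>(1+1/\alpha)\lambda_i'$, and *small* otherwise. Let $\Delta_{\rm lg}$ and $\Delta_{\rm sm}$ be the contributions of the two classes to $\Delta(\lambda,\lambda')$. Define $\nu_i=\lambda_i$ for large $i$ and $\nu_i=\lambda_i'$ for small $i$.

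**Large examples.** Differentiating the Poisson probabilities gives
$$\partial_iF=\mathbb E[f(X+\mathbf 1_i)-f(X)],$$
where $X+\mathbf 1_i$ has one more copy of $i$. Example privacy gives $f(X+\mathbf 1_i)\le e f(X)+\delta_0$. Consequently
$$\partial_iF\le(e-1)F+\delta_0\le2(F+\delta_0).$$
Since $\nu\ge\lambda'$ coordinatewise, $\ln(F+\delta_0)$ increases by at most $2\|\nu-\lambda'\|_1$ along the segment from $\lambda'$ to $\nu$.

For a large example,
$$\frac{\lambda_i-\lambda_i'}{\lambda_i+\lambda_i'}>\frac1{2\alpha+1}\ge\frac1{3\alpha}.$$
It follows that $\|\nu-\lambda'\|_1\le3\alpha\Delta_{\rm lg}$, and so
$$F(\nu)+\delta_0\le e^{6\alpha\Delta_{\rm lg}}\,(F(\lambda')+\delta_0).\tag{5}$$

**Small examples.** The vectors $\lambda$ and $\nu$ differ only on small examples with $\lambda_i'>0$. For these, put $z_i=\lambda_i/\lambda_i'-1\in[-1,1/\alpha]$. The likelihood ratio of $\mathsf{Poi}(\lambda)$ to $\mathsf{Poi}(\nu)$ is
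$$R(X)=\prod_ie^{-\lambda_i'z_i}(1+z_i)^{X_i},$$
where the product is over these examples and $0^0=1$. The Poisson generating function gives
$$\ln\mathbb E_\nu R^\alpha=\sum_i\lambda_i'\big((1+z_i)^\alpha-1-\alpha z_i\big).$$
As $\alpha z_i\le1$, we have $(1+z_i)^\alpha\le e^{\alpha z_i}\le1+\alpha z_i+\alpha^2z_i^2$. Also $\lambda_i+\lambda_i'\le3\lambda_i'$. Therefore
$$\ln\mathbb E_\nu R^\alpha\le\alpha^2\sum_i\frac{(\lambda_i-\lambda_i')^2}{\lambda_i'}\le3\alpha^2\Delta_{\rm sm}.$$
We now apply Hölder's inequality, as in the conversion from Rényi privacy [23]. Since $0\le f\le1$,
$$F(\lambda)=\mathbb E_\nu[Rf]\le e^{3\alpha\Delta_{\rm sm}}F(\nu)^{1-1/\alpha}\le e^{3\alpha\Delta_{\rm sm}}\,\delta_0^{-1/\alpha}\,(F(\nu)+\delta_0).\tag{6}$$

**Combining the bounds.** By (5) and (6),
$$F(\lambda)\le\exp\big(6\alpha\Delta(\lambda,\lambda')+L/\alpha\big)\,(F(\lambda')+\delta_0).$$
Each term in the exponent is at most $\varepsilon/2$. Thus $F(\lambda)\le e^\varepsilon F(\lambda')+\delta$. ∎

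## Appendix C: Omitted Proofs from Section 5

### C.1 Proof of Corollary 5.2

Let $\mathcal M(X)=\gamma^{-1}(\sum_iX_ig_i+Z)$, where $Z\sim\mathcal N(0,2(L+1)I_d)$. For a query of $\ell_2$-sensitivity $1$ and $\varepsilon_0<1$, Gaussian noise of variance greater than $2\ln(1.25/\delta_0)/\varepsilon_0^2$ gives $(\varepsilon_0,\delta_0)$-privacy [13, Theorem A.1]. Taking $\varepsilon_0$ close to $1$ shows that $\mathcal M$ is $(1,\delta_0)$-example-private. Theorem 4.2 then gives node privacy.

Since $\mathbb EX_i=\operatorname{Var}X_i=\gamma w_i$, the output is unbiased and
$$\mathbb E\|z-G\|_2^2\le\frac{2d(L+1)}{\gamma^2}+\frac{|w|}{\gamma}.$$
Substituting $\gamma$ gives the stated bound. Finally, $|w|$ is at most $k$ times the number of users and $\gamma k\le1$. So $\gamma|w|\le d$ whenever $d$ is at least the number of users. ∎

### C.2 Proof of Corollary 5.3

We use the following theorem of Bassily et al. [4]. For $\varepsilon_0\le1$ and $\delta_0\le1/m^2$, there is a polynomial-time algorithm on $m$ examples that is $(\varepsilon_0,\delta_0)$-private under replacement of one example. For the losses considered here and an i.i.d. sample, its expected excess population loss is
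$$O\!\left(\frac1{\sqrt m}+\frac{\sqrt{d\log(1/\delta_0)}}{\varepsilon_0m}\right).$$

We adapt it to inputs of variable size. Given $X$, draw $Z$ from the Laplace distribution with scale $2$, and let $m$ be $\lfloor(|X|+Z)/2\rfloor$ clipped to $[1,N]$. If $|X|<m$, pad $X$ to size $m$ with dummy examples of zero loss. Choose $m$ of its elements without replacement, in random order, and run the algorithm above with $\varepsilon_0=1/2$.

The choice of $m$ is $(1/2,0)$-example-private. For fixed $m$, the tuples obtained from $X$ and $X+\mathbf 1_i$ can be coupled to differ in at most one position:

- If $m\le|X|$, draw the tuple from $X+\mathbf 1_i$. If it contains the new copy, replace that copy by a uniformly random unchosen element.
- If $m>|X|$, replace the new copy by a dummy.

By composition the procedure is $(1,\delta_0)$-example-private, so Theorem 4.2 applies.

The excess loss is always at most $2$, so assume $n\ge8$. Note that $n\le N$. By Chebyshev's inequality, with probability $1-O(1/n)$ both $\big||X|-n\big|$ and $|Z|$ are at most $n/8$. In that case $n/4\le m\le|X|$. Conditioned on such values of $|X|$ and $Z$, the chosen tuple is i.i.d. from $\mu_D$ by Theorem 5.1. The bound follows. ∎

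### C.3 Proof of Proposition 5.4

Fix $u$. Let $\mathcal M$ output the number of input examples owned by $u$, plus Laplace noise $Z$ of scale $1$. This is $(1,0)$-example-private. Let $Y\le N$ be the number of elements of $f(D)$ owned by $u$. On $D-u$ the corresponding number is zero.

Let $c(\cdot)$ denote clipping to $[0,N+1]$. Node privacy gives
$$\mathbb E\,c(Y+Z)\le e^\varepsilon\,\mathbb E\,c(Z)+\delta(N+1),$$
and $\mathbb E\,c(Z)\le1/2$. The difference $c(Y+Z)-c(Z)$ is nonnegative. It equals $Y$ when $0\le Z\le1$, an event of probability greater than $0.3$ that is independent of $Y$. Hence
$$0.3\,\mathbb EY\le\frac{e^\varepsilon-1}2+\delta(N+1)\le2\varepsilon.$$
So $\mathbb EY\le7\varepsilon$ for every user. The expected multiplicities in $f(D)$, divided by $7\varepsilon$, are therefore feasible for $\mathrm{OPT}_1(D)$. ∎

## Appendix D: Omitted Proofs from Section 6

### D.1 Proof of Theorem 6.1

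The degree bound is enforced by Step 3. The caps are integers and satisfy $K_r=k$. For $j<r$ they also satisfy $K_j\ge4k$ and $K_1K_{j+1}=K_j^2/b^2$.

**Utility.** Fix the slots. Call the noise *good* if $|\xi_A(t)|\le K_{|A|}/4$ for every noisy test of every example. There are at most $2^rN$ such tests. For $|A|=j$, the variance of $\xi_A(t)$ is at most $H\sigma_j^2$, so
$$\Pr\big[|\xi_A(t)|>K_j/4\big]\le2\exp\!\left(-\frac{K_j^2}{32H\sigma_j^2}\right)=2\exp\!\left(-\frac{\rho b^2}{2^{r+3}H^2}\right)\le\frac{\delta}{2^rN}.$$
Thus the noise is good with probability at least $1-\delta$.

Suppose the noise is good. A passed test implies $c_A(t)<K_{|A|}$, so no counter ever exceeds its cap and Step 3 returns the kept set $S$. A failed test implies $c_A(t)\ge k$. Every member of $A$ then owns at least $k$ examples of $S$. Such a member also owns the discarded example, so no test fails when $D$ is $k$-bounded.

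Let $V$ be the set of users with at least $k$ examples in $S$, and let $S_V$ be the kept examples with an owner in $V$. A feasible weighting puts weight at most $k|V|\le r|S_V|$ on examples with an owner in $V$. All other examples are kept. Hence
$$\mathrm{OPT}_k(D)\le r|S_V|+|S\setminus S_V|\le r|S|.$$

**Stability.** Fix $D$ and $u$. A uniform slot assignment for $D$ restricts to a uniform one for $D-u$, so we may fix common slots.

We first analyze modified runs. Both omit Step 3. In addition, the run on $D$ discards an example of $u$ if keeping it would push $c_A$ above $K_{|A|}$ for some $A\ni u$. Each modified run agrees with the corresponding original run when its noise is good.

Condition on all $\zeta_{A,I}$ with $u\in A$. For each set $A$ of users of $D$ with $u\notin A$ and $1\le|A|<r$, define
$$Y_{A,I}=\#\{\text{kept examples }i\text{ with slot in }I\text{ and }A\subseteq U_i\}+\zeta_{A,I}.$$
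Reveal these finitely many variables in order of the right endpoint of $I$, and call the result the *transcript*.

Consider an example in slot $t$ that $u$ does not own. Its noisy tests are determined by the $Y_{A,I}$ with $I$ ending before $t$. Its exact test, if it has one, counts only examples with the same $r$ owners, and $u$ owns none of those. By induction on $t$, the decisions on examples not owned by $u$ are the same function of the transcript in both runs. In the run on $D$, the decisions on examples of $u$ are determined by the earlier transcript and the noise we have conditioned on.

Given the earlier transcript, $Y_{A,I}$ is therefore Gaussian with variance $\sigma_{|A|}^2$ in both runs. The two means differ by $a_{A,I}$, the number of kept examples with slot in $I$ whose owners include $A\cup\{u\}$. This number is determined by the earlier transcript.

Let $a_A$ be the corresponding count over all slots. For every transcript and every $j<r$, the additional rule ensures
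$$a_A\le K_{j+1}\ \text{ for }|A|=j,\qquad\sum_{|A|=j}a_A\le\binom{r-1}jK_1.$$
Dyadic intervals of one length are disjoint, so $\sum_Ia_{A,I}^2\le Ha_A^2$. With $\tau_{A,I}=a_{A,I}^2/(2\sigma_{|A|}^2)$, we obtain
$$\sum_{A,I}\tau_{A,I}\le\sum_{j=1}^{r-1}\binom{r-1}j\frac{HK_1K_{j+1}}{2\sigma_j^2}\le\rho.$$

We finish with the Gaussian privacy-loss calculation of [8]. Let $Z$ be the log-likelihood ratio of the two transcripts, in either direction, under the law in its numerator. Conditioned on the past, its increment at $(A,I)$ is $\mathcal N(\tau_{A,I},2\tau_{A,I})$. Thus, for $\theta>0$, the variable $\exp(\theta Z-\theta(\theta+1)\sum\tau_{A,I})$ has mean $1$, which gives
$$\mathbb Ee^{\theta Z}\le e^{\theta(\theta+1)\rho}.$$
Taking $\theta=\sqrt{\ln(1/\delta)/\rho}$ in Markov's inequality yields
$$\Pr\big[Z>\rho+2\sqrt{\rho\ln(1/\delta)}\big]\le\delta.$$
The threshold equals $\rho+\varepsilon/2\le\varepsilon$. So the transcripts are $(\varepsilon,\delta)$-indistinguishable, and hence so are the sets of kept examples not owned by $u$.

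Averaging over the slots and the conditioned noise preserves this guarantee. Returning to the original runs changes each law by at most $\delta$ in total variation. The additive parameter becomes $(2+e^\varepsilon)\delta\le5\delta$. ∎

### D.2 Proof of Proposition 6.2

Let $D$ have $r+j$ users, with $k$ examples for every set of $r$ users. Fix an example $i$. The dataset induced by its owners is $k$-bounded, so there $i$ is discarded with probability $q_0\le\delta$.

Add the other $j$ users one at a time. By stability, the probabilities of discarding $i$ satisfy $q_{t+1}\le e^\varepsilon q_t+\delta$. Since $\varepsilon(j+1)\le1+j\varepsilon\le e^{j\varepsilon}$,
$$q_j\le(j+1)e^{j\varepsilon}\delta\le\frac{e^{2j\varepsilon}\delta}{\varepsilon}\le\frac{\sqrt\delta}\varepsilon\le\frac12.$$
Thus every example of $D$ is kept with probability at least $1/2$. Taking the expected number of kept examples of one user gives
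$$K\ge\frac k2\binom{r+j-1}{r-1}\ge\frac{k\,(j+1)^{r-1}}{2\,(r-1)!}.$$
The claim follows from $j+1\ge\ln(1/\delta)/(4\varepsilon)$. ∎
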